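# Minimax estimation of norms of a probability density: exact rates for non-integer exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the $\mathbb L_p$-norm of a density on $\mathbb R^d$ over anisotropic Nikolskii classes, for non-integer $p>1$. We sharpen the lower bound of Goldenshluger and Lepski and construct an estimator that attains the new bound. This determines the minimax rate, logarithmic factors included, for all parameters outside one critical hypersurface. On that hypersurface the rate is found up to a logarithmic factor. We also prove their conjecture on the non-existence of uniformly consistent estimators.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent vectors in $\mathbb R^d$ with density $f$, and let $p>1$. The quantity to be estimated is $\|f\|_p$. For a class $\mathcal F$ of densities the minimax risk is
$$\mathcal R_n[\mathcal F]:=\inf_{\widetilde F}\sup_{f\in\mathcal F}\Big(\mathbb E_f\big[\widetilde F-\|f\|_p\big]^2\Big)^{1/2},$$
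the infimum being over all estimators. Our aim is to find its exact order.

The theory of smooth integral functionals of a density goes back to Bickel and Ritov (1988) and Birgé and Massart (1995). Norms of a signal in Gaussian noise were treated by Lepski, Nemirovski and Spokoiny (1999), Cai and Low (2011) and Han, Jiao and Mukherjee (2020). For non-smooth functionals of discrete distributions, Jiao et al. (2015) and Wu and Yang (2016) obtained rates in which $n\ln n$ replaces $n$. Recent work on the discrete Rényi entropy includes Wang (2026) and Adibi and Krysta (2026). Han, Jiao, Weissman and Wu (2020) found the same effect for the differential entropy when the smoothness is at most two, leaving a logarithmic gap for Hölder balls.

The closest work is Goldenshluger and Lepski (2022a), cited below as [GL] with the numbering of its 2020 preprint. It gives lower bounds over anisotropic Nikolskii classes. For integer $p$ these are attained, under restrictions on the class, in Goldenshluger and Lepski (2022b); adaptation for $p=2$ is studied by Cleanthous, Georgiadis and Lepski (2024). For non-integer $p$, [GL] show that a plug-in estimator comes within logarithmic factors of their bound for bounded densities in two parameter regions. I know of no earlier determination of the exact nonparametric rates in this case.

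This paper makes two contributions. The first is a stronger lower bound for non-integer $p$. The second is a matching upper bound, valid for any order of smoothness, any integrability indices, and unbounded densities.

Section 2 states the results. Section 3 presents the estimation technique. The proofs are in Sections 4 and 5, and auxiliary lemmas are proved in the Appendix.

## 2. Minimax rates for estimation of the $\mathbb L_p$-norm

Write $\Delta_{u,j}G(x)=G(x+u\boldsymbol e_j)-G(x)$. Fix $\vec\beta,\vec L\in(0,\infty)^d$, $\vec r\in[1,\infty]^d$ and integers $k_j>\beta_j$.

**Definition 1.** The Nikolskii class $\mathbb N_{\vec r,d}(\vec\beta,\vec L)$ consists of the functions $G$ such that $\|G\|_{r_j}\le L_j$ and $\|\Delta^{k_j}_{u,j}G\|_{r_j}\le L_j|u|^{\beta_j}$ for all $u\in\mathbb R$ and $j=1,\dots,d$.

As in [GL], let $Q>0$ and $p\vee\max_jr_j\le q\le\infty$, and let $\mathcal F$ be the set of densities $f\in\mathbb N_{\vec r,d}(\vec\beta,\vec L)$ with $\|f\|_q\le Q$. We assume $L_j\ge1$ whenever $r_j=1$, since otherwise $\mathcal F$ is empty. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on $p$ and on all parameters of $\mathcal F$.

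Put
$$\frac1\beta:=\sum_j\frac1{\beta_j},\qquad \frac1\omega:=\sum_j\frac1{\beta_jr_j},\qquad \tau(s):=1-\frac1\omega+\frac1{\beta s},$$
$$b:=\sum_{j:\,r_j=\infty}\frac1{\beta_j},\qquad \kappa:=1+\frac1\beta-\frac p\omega=p\Big[\tau(p)-1+\frac1p\Big].$$
There are three zones, each with its own exponent:
$$\theta:=\begin{cases}
\theta_1:=\dfrac{1-1/p}{\tau(1)}, & \text{zone 1: }\kappa\ge0;\\[3mm]
\theta_2:=\dfrac{1/p-1/q}{1-1/q-\tau(q)}, & \text{zone 2: }\kappa<0,\ \tau(q)<0;\\[3mm]
\theta_3:=\dfrac{\tau(p)}{\tau(1)}, & \text{zone 3: }\kappa<0,\ \tau(q)\ge0.
\end{cases}$$
Define $\phi_n:=\psi_n\vee n^{-1/2}$, where
$$\psi_n:=\begin{cases}
\big[n(\ln n)^{1+2b}\big]^{-\theta}, & \text{zone 1, or zone 2 with }q<\infty;\\
\big[n(\ln n)^{1+2b+2|\kappa|}\big]^{-\theta}, & \text{zone 2 with }q=\infty;\\
n^{-\theta}, & \text{zone 3}.
\end{cases}$$

### 2.1. Lower and upper bounds

**Theorem 1.** If $p>1$ is not an integer, then $\liminf_{n\to\infty}\phi_n^{-1}\mathcal R_n[\mathcal F]>0$.

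**Theorem 2.** Let $p>1$. If $\kappa\ne0$, then $\limsup_{n\to\infty}\phi_n^{-1}\mathcal R_n[\mathcal F]<\infty$. If $\kappa=0$, then $\mathcal R_n[\mathcal F]\lesssim (n^{-\theta}\ln n)\vee n^{-1/2}$.

Since $\theta=0$ exactly when $q=p$ and $\tau(p)\le0$, we obtain the following statement.

**Corollary 1.** Let $p>1$ be non-integer.

(i) If $\tau(p)\ne1-1/p$, then $\mathcal R_n[\mathcal F]\asymp\phi_n$.

(ii) A uniformly consistent estimator exists if and only if $q>p$ or $\tau(p)>0$.

### 2.2. Relation to earlier bounds

1. The zones and the exponents $\theta_i$ are those of Theorem 2 in [GL]. In zones 1 and 2, when $\theta<1/2$, the bound of that theorem is at most of order $n^{-\theta}(\ln n)^{\theta-2p}$. Theorem 1 exceeds it by a factor of at least $(\ln n)^{2p-2}$. In zone 3, Theorem 2 shows that their bound is sharp.

2. For $q=p$ and $\tau(p)<0$, [GL] obtain a lower bound that decays logarithmically and conjecture that uniform consistency is impossible. Corollary 1(ii) proves this conjecture.

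3. The plug-in bound in [GL] requires $q=\infty$ together with either $\tau(p)>2(1-1/p)$, or $\tau(p)<1-2/p$ and $\tau(\infty)<0$. Theorem 2 needs none of these conditions. In particular, it gives the parametric rate whenever $\theta>1/2$.

4. If all $r_j$ are finite, the effective sample size in zone 1 is $n\ln n$. Each direction with $r_j=\infty$ multiplies it by $(\ln n)^{2/\beta_j}$. For the Hölder class, where all $r_j=\infty$,
$$\mathcal R_n[\mathcal F]\asymp\big[n(\ln n)^{1+2/\beta}\big]^{-(1-1/p)\frac{\beta}{\beta+1}}\vee n^{-1/2}.$$
The same effective sample size occurs, without a matching upper bound, in the Hölder lower bound for entropy of Han, Jiao, Weissman and Wu (2020).

5. The logarithmic factor at $\kappa=0$ is not determined here. Unlike [GL], we do not track the dependence on $\vec L$. The estimator uses the parameters of the class.

## 3. Estimation of single-level functionals

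In this section the data form a Poisson process $\{X_i\}$ with intensity $nf$.

### 3.1. Levels and kernels

A smooth dyadic partition of unity gives a non-negative $\chi\in C^\infty(\mathbb R)$, supported in $[1/2,2]$, such that $x^p=\sum_{A\in2^{\mathbb Z}}A^p\chi(x/A)$ for $x\ge0$. Thus
$$\|f\|_p^p=\sum_{A\in 2^{\mathbb Z}}\Phi_A(f),\qquad \Phi_A(f):=A^p\int\chi(f/A).$$
Each $\Phi_A$ will be estimated with its own bandwidth.

We use the standard kernel
$$K(x):=\prod_jK_j(x_j),\qquad K_j(y):=\sum_{i=1}^{k_j}(-1)^{i+1}\binom{k_j}{i}\frac1i\,\mathbf 1_{[-1/2,1/2]}(y/i),$$
and write $K_h(x)=K(x/h)/\prod_jh_j$. Smoothing in the $j$th variable changes $f$ by $\pm\int_{-1/2}^{1/2}\Delta^{k_j}_{uh_j,j}f\,du$. Telescoping over the variables gives, for $f\in\mathcal F$ and every $h\in(0,\infty)^d$,
$$f-K_h*f=\sum_jB_j,\qquad \|B_j\|_{r_j}\lesssim h_j^{\beta_j}.\tag{3.1}$$
If only some variables are smoothed, the same holds with the sum restricted to those variables.

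### 3.2. Unbiased estimation of entire functions

Let $\mathbf K=(\mathbf K_1,\dots,\mathbf K_J)$ be a vector of bounded real functions on $\mathbb R^d$, and let $y=\int\mathbf Kf$. For an entire function $\Psi$ of exponential type on $\mathbb C^J$, real on $\mathbb R^J$, define
$$\widehat\Psi:=\Big[\prod_i\big(1+n^{-1}\langle\mathbf K(X_i),\nabla\rangle\big)\Psi\Big](0).$$

**Lemma 1.** Let $Z$ be a centred circular complex Gaussian vector with $\mathbb EZ_l\overline{Z_{l'}}=n^{-1}\int\mathbf K_l\mathbf K_{l'}f$. Then
$$\mathbb E\widehat\Psi=\Psi(y),\qquad \operatorname{Var}\widehat\Psi=\mathbb E|\Psi(y+Z)-\Psi(y)|^2\le\mathbb E|\Psi(y+Z)|^2.$$

The next lemma supplies an entire substitute for $\chi$. Fix an integer $m\ge2p+1$.

**Lemma 2.** For each $R\ge1$ there is an entire function $G$ on $\mathbb C^2$, real on $\mathbb R^2$ and even in each variable, such that, uniformly in $R$,
$$|G(z)-\chi(z_1^2-z_2^2)|\lesssim(|z|/R)^{2p},\qquad z\in\mathbb R^2,\tag{3.2}$$
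and, for $z\in\mathbb C^2$,
$$|G(z)|\lesssim(1\wedge|z|)^{2m}e^{2R|\operatorname{Im}z|},\qquad |\nabla G(z)|\lesssim\big(|z|\wedge|z|^{2m-1}\big)e^{2R|\operatorname{Im}z|}.\tag{3.3}$$

### 3.3. Main result

For $A,\rho>0$, $\gamma\in(0,1]$ and an integer $I\ge0$, set
$$W:=(\rho/A)^p,\qquad h_j:=\big(\gamma AW^{1/r_j}\big)^{1/\beta_j},\qquad \sigma:=\prod_jh_j=(\gamma A)^{1/\beta}W^{1/\omega},$$
$$\lambda:=nA\sigma,\qquad\lambda_I:=4^{bI}\lambda,\qquad R:=\gamma^{-1/(2p)},\qquad l_\gamma:=1+\ln(1/\gamma).$$

**Proposition 1.** In each case below there is an estimator $T_A$ such that, for all $f\in\mathcal F$ with $\|f\|_p\le\rho$,
$$|\mathbb ET_A-\Phi_A(f)|\lesssim\gamma\rho^p$$
and the stated variance bound holds.

(a) If $R^2\le\lambda$, then $\operatorname{Var}T_A\lesssim n^{-1}A^{2p-1-t}\|f\|_t^t$ for all $t\in[1,2p]$.

(b) For any given $I\ge0$,
$$\operatorname{Var}T_A\lesssim n^{-1}A^{p-1}\rho^p\lambda\exp\big\{C\big[R^2/\lambda_I+2^Il_\gamma\big]\big\}.$$

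(c) If $q=\infty$, then for any given $I\ge 0$ with $4^I\ge R^2/A$ and any $\xi\in(0,1]$,
$$\operatorname{Var}T_A\lesssim n^{-1}A^{p-1}\rho^p\lambda\exp\big\{C\big[\xi^2R^2/\lambda_I+2^Il_\gamma(1+\ln(1/\xi))\big]\big\}.$$

### 3.4. Discussion

*Method of proof.* The lower bound uses two priors with matching moments, following Lepski, Nemirovski and Spokoiny (1999), placed on the bump family of [GL]. The gain comes from priors whose fixed moments stay bounded while their support grows. This device appears in Wu and Yang (2016) and in both papers of Han and coauthors. Lemma 3 below gives an explicit version controlling all moments at once.

Lemma 1 is a form of the Fock space isometry for Poisson functionals; see Last and Penrose (2011). Approximating by a band-limited function and then estimating it without bias is familiar in Gaussian models; see Lepski, Nemirovski and Spokoiny (1999) and Zhou and Li (2019). Anisotropic bandwidths indexed by an error level occur in the analysis of Goldenshluger and Lepski (2014).

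Three further ideas give the upper bound. First, the positive and negative parts of $K$ are kept separate, and we band-limit in the square roots of the two resulting averages. This permits kernels of any order. Second, the bandwidth depends on the level $A$, so the points where these averages greatly exceed $A$ occupy little volume. Third, when some $r_j$ or $q$ is infinite, a multiscale Taylor truncation converts the sup-norm constraint into additional powers of $\ln n$.

## 4. Proofs of Theorems 1 and 2

### 4.1. Prior measure construction

**Lemma 3.** Let $p>1$ be non-integer. For every large integer $k$ there are probability measures $\mu_0,\mu_1$ on $[0,k^2]$ whose moments $e_i(z):=\int x^z\mu_i(dx)$ satisfy
$$e_0(j)=e_1(j)\ \ (j=1,\dots,k),\qquad e_i(z)\le C_z\ \ (z>0),\qquad|e_0(p)-e_1(p)|\ge c,$$
with $C_z$ and $c>0$ independent of $k$.

### 4.2. Proof of Theorem 1

**$1^0$. The family.** Let $\Lambda$ be a smooth density supported in $(0,1)^d$, and let $f_0(x)=T^{-d}\Lambda(-x/T)$. As $T\to\infty$, the norms $\|f_0\|_s$, $s>1$, and the seminorms $\sup_u|u|^{-\beta_j}\|\Delta_{u,j}^{k_j}f_0\|_{r_j}$ tend to zero. We may take $T$ as large as we wish, depending on $n$.

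For $w\in[0,\infty)^M$, $a>0$ and $h\in(0,\infty)^d$, put $\sigma=\prod_jh_j$ and
$$\Lambda_w(x):=\sum_{l=1}^Mw_l\Lambda\big((x-x_l)/h\big),\qquad g_w:=f_0+c_1a\Lambda_w,\qquad f_w:=g_w\Big/\!\int g_w,$$
where the bumps have disjoint supports in the positive orthant. Let $|w|_s$ denote the $\ell_s$-norm. Then $\|\Lambda_w\|_s=\|\Lambda\|_s\sigma^{1/s}|w|_s$. Bounding a difference by a derivative when $|u|\le h_j$, and by the triangle inequality otherwise, gives
$$\|\Delta_{u,j}^{k_j}\Lambda_w\|_{r_j}\lesssim\sigma^{1/r_j}|w|_{r_j}(|u|/h_j)^{\beta_j}.$$
Since $\int g_w\ge1$, we have $f_w\in\mathcal F$ for a small constant $c_1$, provided that
$$a\sigma|w|_1\le C,\qquad a\sigma^{1/q}|w|_q\le C,\qquad a\sigma^{1/r_j}|w|_{r_j}\le Ch_j^{\beta_j}\quad\text{for all }j.\tag{4.1}$$
The bounds on $\|f_w\|_{r_j}$ for $r_j>1$ follow by interpolation from the first two conditions.

**$2^0$. Parameters in zones 1 and 2.** Let $k=\lceil2\ln n\rceil$ and $N=nk^{1+2b}$. Choose

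- in zone 1: $a=N^{-1/\tau(1)}$ and $V=1/a$;
- in zone 2 with $q<\infty$: $V=N^{-1/(1-1/q-\tau(q))}$ and $a=V^{-1/q}$;
- in zone 2 with $q=\infty$: $a=k^{-2}$ and $V=(k^{2+2/\beta}/N)^\omega$.

In every case
$$Na^{1+1/\beta}V^{1/\omega}=1,\qquad aV\le1,\qquad aV^{1/p}\asymp\psi_n.$$
Put $h_j^{\beta_j}=aV^{1/r_j}$ if $r_j<\infty$, and $h_j^{\beta_j}=ak^2$ if $r_j=\infty$. Then $na\sigma k=1$.

Let $M=\lfloor V/\sigma\rfloor=\lfloor nkaV\rfloor\le nk$. We have $M\to\infty$; in zone 2 this follows from $\tau(q)<0$.

Draw $w_1,\dots,w_M$ independently from $\mu_i$. By Lemma 3 and Chebyshev's inequality, $M^{-1}\sum_lw_l^z-e_i(z)\to0$ in probability for each fixed $z$. Also $|w|_\infty\le k^2$. Hence (4.1) holds with probability tending to one. Taking $T$ so large that $\|f_0\|_p=o(aV^{1/p})$, we get
$$\|f_w\|_p=c_1\|\Lambda\|_p\,aV^{1/p}\Big[\frac{e_i(p)^{1/p}}{1+c_1aVe_i(1)}+o_P(1)\Big].$$
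The denominator is bounded and does not depend on $i$. The norms under the two priors therefore concentrate at two points separated by at least $c\psi_n$.

**$3^0$. Indistinguishability.** Observe a Poisson process with intensity $2ng_w$. The counts in the $M$ bumps are sufficient for $w$. Under each prior they are independent mixed Poisson variables, with conditional means $2c_1w_l/k\le2c_1k$.

Expand $e^{-x}x^j/j!$ in powers of $x$ and use the equality of the first $k$ moments. For small $c_1$, the total variation distance between the two laws of one count is at most
$$\sum_{i+j>k}\frac{(2c_1k)^{i+j}}{i!\,j!}=\sum_{l>k}\frac{(4c_1k)^l}{l!}\le\sum_{l>k}(4ec_1)^l\le e^{-k}.$$
The distance between the two mixtures is thus at most $Me^{-k}\to0$.

With probability tending to one the process has at least $n$ points. A random selection of $n$ of them is then a sample from $f_w$. An estimator with maximal risk $o(\psi_n)$ along a subsequence would give a test between the mixtures with both errors tending to zero, which is impossible. Hence $\mathcal R_n[\mathcal F]\gtrsim\psi_n$ in zones 1 and 2.

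**$4^0$. The remaining bounds.** In zone 3 take $M=1$, $w\in\{0,1\}$, and
$$V=n^{-1/(\beta\tau(1))},\qquad a=(nV)^{-1},\qquad h_j^{\beta_j}=aV^{1/r_j}.$$
Then $\sigma=V$ and $aV^{1/s}=n^{-\tau(s)/\tau(1)}$ for all $s$, so (4.1) holds. The two sample laws are within $c_1$ in total variation, while the norms differ by at least $cn^{-\theta_3}$.

Finally, fix a large $T$, and let $f_1$ be a translate of $f_0$ with disjoint support. The densities $tf_0+(1-t)f_1$ lie in $\mathcal F$, and their $\mathbb L_p$-norm has non-zero derivative at $t=1/3$. Comparing $t=1/3$ with $t=1/3+cn^{-1/2}$ gives $\mathcal R_n[\mathcal F]\gtrsim n^{-1/2}$. ∎

### 4.3. Proof of Theorem 2

On $\mathcal F$ we have $\|f\|_p\le\rho_0:=1\vee Q$, so the case $\theta=0$ is trivial. Assume $\theta>0$; then $\tau(q)\le0$ implies $q>p$. Define
$$\alpha:=\begin{cases}\tau(\infty)/\tau(p),&\tau(q)>0,\\-p/(q-p),&\tau(q)\le0,\end{cases}\qquad\varpi:=1+(p-1)(1-\alpha),$$
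where $p/\infty=0$. Note that $\alpha<1$.

**Lemma 4.** There is a finite $s>p$ such that $\nu:=1/(s-p)<1-\alpha$, $p+\alpha(s-p)\ge0$, and
$$\|f\|_t^t\lesssim\|f\|_p^{p+\alpha(t-p)}\qquad\text{for all }f\in\mathcal F,\ t\in[p,s].$$

**$1^0$. Choice of parameters.** Direct calculation gives
$$\frac p\omega+\frac{\kappa p}{p-1}=\frac1{\theta_1},\qquad
\frac p\omega+\kappa\alpha=\begin{cases}1/\theta_3=\varpi,&\tau(q)\ge0,\\1/\theta_2>\varpi,&\tau(q)<0.\end{cases}\tag{4.2}$$
Consequently $\theta\varpi\le1$, with strict inequality when $\kappa>0$ and in zone 2.

Let $\ell=c_0\ln n$, where the small constant $c_0$ is chosen in step $3^0$. Until then, constants do not depend on $c_0$, and $n$ is large. Put $N=n\ell^{1+2b}$ when $\kappa>0$ and in zone 2. Put $N=n$ otherwise.

If $\kappa\ne0$, let $\varepsilon$ be $\phi_n$ with $\ln n$ replaced by $\ell$. If $\kappa=0$, let $\varepsilon=(n^{-\theta}\ln n)\vee n^{-1/2}$. Then
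$$n\varepsilon^{\varpi\vee2}\ge1,\qquad\text{and}\qquad n\varepsilon^\varpi\ge n^c\ \text{ if }N\ne n.\tag{4.3}$$

Fix $\rho\in[\varepsilon,\rho_0]$ and put $\eta=\varepsilon/\rho$. We first construct, in the Poisson model, an estimator $T(\rho)$ such that
$$\Big(\mathbb E\big[T(\rho)-\|f\|_p^p\big]^2\Big)^{1/2}\lesssim\eta\rho^p\qquad\text{whenever }f\in\mathcal F,\ \|f\|_p\le\rho.\tag{4.4}$$

Keep the dyadic levels $A$ between $A_-:=\rho\varepsilon^{1/(p-1)}$ and $A_+:=\rho^\alpha\eta^{-\nu}$. If $q=\infty$, also discard the levels $A>2Q$, for which $\Phi_A=0$. By Lemma 4, the omitted levels contribute at most
$$\int_{f\le2A_-}f^p+\int_{f\ge A_+/2}f^p\lesssim A_-^{p-1}+A_+^{p-s}\rho^{p+\alpha(s-p)}=2\eta\rho^p.$$
For a retained level put $\delta=\eta A$. Since $1-\nu>\alpha$, we have $\varepsilon^{p/(p-1)}\le\delta\le\varepsilon^\alpha$.

In zone 2 with $q=\infty$, call a level *exceptional* if $\delta>\ell^{-2}$, and give it the accuracy $\gamma_A=1/(A\ell^2)$. All other levels, in every zone, are *regular*. For them set
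$$\gamma_A:=\eta\big(N\delta^\kappa\varepsilon^{p/\omega}\big)^{-\beta/(1+\beta)},\qquad\text{which gives}\qquad\lambda=\frac n{N\gamma_A}.\tag{4.5}$$
Let $T(\rho)=\sum_AT_A$, where $T_A$ comes from Proposition 1 with $\gamma=\gamma_A$. The case of the proposition to be used is specified in step $3^0$.

**$2^0$. Bias.** Suppose $\kappa\neq0$. Let $\delta_*=\varepsilon^{p/(p-1)}$ if $\kappa>0$, let $\delta_*=\ell^{-2}$ in zone 2 with $q=\infty$, and let $\delta_*=\varepsilon^\alpha$ otherwise. By (4.2) and the definition of $\varepsilon$,
$$N\delta_*^\kappa\varepsilon^{p/\omega}\ge1.\tag{4.6}$$
At regular levels, therefore, $\gamma_A\le\eta(\delta/\delta_*)^{-\kappa\beta/(1+\beta)}\le\eta$. At exceptional levels $\gamma_A=\eta\delta_*/\delta\le\eta$. Both bounds decrease geometrically away from $\delta_*$, so $\sum_A\gamma_A\lesssim\eta$.

If $\kappa=0$, then $\gamma_A\le\eta/\ln n$ and there are $O(\ln n)$ levels, so again $\sum_A\gamma_A\lesssim\eta$. The total bias is thus $O(\eta\rho^p)$.

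**$3^0$. Variance.** We add the standard deviations of the $T_A$.

*Levels with $R^2\le\lambda$.* Use case (a) with $t=p$ and with $t=t_0:=s\wedge2p$. Writing $x=A/\rho^\alpha\le\eta^{-\nu}$, Lemma 4 gives
$$\operatorname{Var}T_A\lesssim\frac{\rho^{2p}}{n\rho^\varpi}\min\big\{x^{p-1},\,x^{2p-1-t_0}\big\}.$$
If $s>2p-1$, the standard deviations sum to $O(\rho^p(n\rho^\varpi)^{-1/2})$. This is $O(\eta\rho^p)$, because $n\rho^\varpi\eta^2\gtrsim n\varepsilon^{\varpi\vee2}\ge1$.

If $s\le2p-1$, then $0\le\nu(2p-1-s)=\nu(p-1)-1<\varpi-2$. The sum is then at most
$$C\rho^p(n\rho^\varpi)^{-1/2}\eta^{1-\varpi/2}=C\eta\rho^p(n\varepsilon^\varpi)^{-1/2}\lesssim\eta\rho^p.$$

*Levels with $R^2>\lambda$.* At a regular level, (4.5) gives $R^2/\lambda=(N/n)\gamma^{1-1/p}$. At an exceptional level, $\gamma\ge1/(2Q\ell^2)$. Hence such levels occur only when $N\ne n$, and at each of them
$$\eta\ge\gamma\ge\ell^{-C},\qquad\lambda<R^2\le\ell^C.$$

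At a regular level use case (b), with $I$ the largest integer such that $2^I\le\ell/l_\gamma$. We have $I\ge0$ since $l_\gamma\lesssim\ln\ell$. Moreover
$$R^2/\lambda_I\lesssim\ell\,l_\gamma^{2b}\gamma^{1-1/p}\lesssim\ell.$$

At an exceptional level use case (c), with $I\ge0$ the smallest integer such that $4^I\ge R^2/A=\ell^2\gamma^{1-1/p}$. Since $R^2/A\ge1/(2Q)$, we have $2^I\lesssim\ell\gamma^{(1-1/p)/2}$. From $\gamma A=\ell^{-2}$, $\rho\ge\varepsilon$ and (4.6),
$$\lambda\ge n\gamma^{p/\omega-1}\ell^{-2\kappa}\varepsilon^{p/\omega}\ge\gamma^{p/\omega-1}\ell^{-1-2b},$$
so $\ell\lambda_I\ge\gamma^C$. Take $\xi^2=1\wedge(\ell\lambda_I/R^2)$. Then $\ln(1/\xi)\lesssim l_\gamma$, and the exponent in (c) is at most $C\ell\big(1+\gamma^{(1-1/p)/2}l_\gamma^2\big)\lesssim\ell$.

In both cases $\operatorname{Var}T_A\lesssim n^{-1}A^{p-1}\rho^pe^{C\ell}$. Sum the square roots over $A\le A_+$ and use $\eta\ge\ell^{-C}$. The result is at most
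$$C\rho^p(n\rho^\varpi)^{-1/2}\eta^{-\nu(p-1)/2}e^{C\ell}\lesssim\eta\rho^p(n\varepsilon^\varpi)^{-1/2}e^{C'\ell}.$$
By (4.3) this is $O(\eta\rho^p)$ once $c_0$ is small enough. This proves (4.4).

**$4^0$. Selection of $\rho$.** Let $\rho_i=2^{-i}\rho_0$ for $0\le i\le i^*$, where $\rho_{i^*}\in[\varepsilon,2\varepsilon)$. Using three independent processes, let $\widetilde T_i$ be the median of three copies of $T(\rho_i)$, projected onto $[0,\rho_i^p]$. If $\|f\|_p\le\rho_i$, then (4.4) holds for $\widetilde T_i$. Also, for each fixed $c>0$,
$$\mathbb P\big\{|\widetilde T_i-\|f\|_p^p|\ge c\rho_i^p\big\}\lesssim(\varepsilon/\rho_i)^4,\tag{4.7}$$
since two of the three copies must deviate.

Let $\hat\imath$ be the first $i$ with $\widetilde T_i\ge(\rho_i/4)^p$, or $i^*$ if there is none. Our estimator is $\widehat F=\widetilde T_{\hat\imath}^{1/p}$. Let $i_0$ be the largest $i\le i^*$ with $\rho_i\ge\|f\|_p$. We split the squared risk according to the value of $\hat\imath$.

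- If $\hat\imath=i\le i_0-3$, the event in (4.7) occurs and the squared error is at most $\rho_i^2$. These values contribute at most $C\sum_i\varepsilon^4\rho_i^{-2}\lesssim\varepsilon^2$.
- If $\hat\imath>i_0$, then $\|f\|_p>\rho_{i_0}/2$ and the event in (4.7) occurs at $i_0$. The squared error is at most $\rho_{i_0}^2$, so the contribution is $O(\varepsilon^2)$.
- Let $i_0-2\le\hat\imath\le i_0$. If $i_0=i^*$, the error is $O(\varepsilon)$. Otherwise $\|f\|_p>\rho_{i_0}/2$. Then (4.4) and the inequality $|\widetilde T_i^{1/p}-\|f\|_p|\le|\widetilde T_i-\|f\|_p^p|/\|f\|_p^{p-1}$ give a contribution $O(\varepsilon^2)$.

Thus $\mathbb E[\widehat F-\|f\|_p]^2\lesssim\varepsilon^2$.

The three processes can be generated from $6n$ observations, except on an event of probability at most $e^{-cn}$, on which we output $0$. Averaging over the auxiliary randomization does not increase the risk. Replacing $n$ by $\lfloor n/6\rfloor$ changes $\varepsilon$ by a bounded factor. ∎

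## 5. Proof of Proposition 1

### 5.1. Preliminary remarks

Put $g=f/A$ and $v=K_h*g$, so that $\|g\|_p^p\le W$ and $\|v\|_p^p\lesssim W$. With $G$ from Lemma 2, define $F(y)=G(\sqrt{y_1},\sqrt{y_2})$. Since $G$ is even in each variable, $F$ is entire. By (3.3) it is of exponential type and $F(0)=0$. Square roots are principal and are taken coordinatewise.

The set $E=\{g\ge1/2\}\cup\{v\ge1/2\}$ has measure $O(W)$. By (3.1) and Hölder's inequality,
$$\int|\chi(g)-\chi(v)|\lesssim\int_E|g-v|\lesssim\sum_jW^{1-1/r_j}h_j^{\beta_j}/A\lesssim\gamma W.$$
Let $Y=(Y^+,Y^-)$ be any pair of non-negative functions with $Y^+-Y^-=v$ and $\int|Y|^p\lesssim W$. Since $R^{-2p}=\gamma$, (3.2) now gives
$$\int|F(Y)-\chi(g)|\lesssim\gamma W.\tag{5.1}$$

Each estimator will have the form $T_A=A^p\int\widehat\Psi(x)\,dx$. Here $\Psi(0)=0$, and $\widehat\Psi(x)$ is the statistic of Lemma 1 for kernels $\mathbf K(x-\cdot)$, with $\mathbf K$ supported in a box $P$. The power series of $\Psi$ gives $\mathbb E|\widehat\Psi(x)|\le C'\int_{x-P}f$ with $C'$ independent of $x$, so Fubini's theorem applies. Statistics based on disjoint boxes are independent, whence
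$$\operatorname{Var}T_A\lesssim A^{2p}|P|\int\operatorname{Var}\widehat\Psi(x)\,dx.\tag{5.2}$$

We also use the inequality
$$|\sqrt{y+z}-\sqrt y|\le|z|^{1/2}\wedge\big(|z|/\sqrt y\big),\qquad y\ge0,\ z\in\mathbb C,\tag{5.3}$$
whose right side is increasing and subadditive in $|z|$.

### 5.2. Proof of (a)

Let $K_h^\pm$ be the positive and negative parts of $K_h$, and let $y=(y^+,y^-)$ with $y^\pm=K_h^\pm*g$. Take $\Psi=F$, evaluated at $y(x)$. The bias bound follows from (5.1), since $A^pW=\rho^p$.

Fix $x$ and put $u=y^++y^-$. The Gaussian vector of Lemma 1 satisfies $\mathbb E|Z^\pm|^2\lesssim y^\pm/\lambda$. Hence $|Z^\pm|\lesssim\sqrt{y^\pm}\,\zeta$, where $\sqrt\lambda\,\zeta$ is the sum of the moduli of two standard complex Gaussian variables. By (5.3),
$$|\sqrt{y+Z}-\sqrt y|\lesssim\zeta\wedge\big(u^{1/4}\zeta^{1/2}\big).$$
On the segment joining $\sqrt y$ and $\sqrt{y+Z}$ we therefore have $|\operatorname{Im}z|\lesssim\zeta$ and $|z|\lesssim(u^{1/2}\vee u^{1/4})(1+\zeta)$. The gradient bound in (3.3), with $m\ge2p+1$, yields
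$$|F(y+Z)-F(y)|^2\lesssim\Theta(u)\,\zeta^2e^{CR\zeta},\qquad\Theta(u):=u\wedge u^{2p}.$$
As $R^2\le\lambda$, the expectation of the right side is $O(\Theta(u)/\lambda)$.

The function $\Theta$ is comparable to a convex function, and $\Theta(Cu)\lesssim\Theta(u)$. Since $u=|K_h|*g$, Jensen's inequality gives $\int\Theta(u)\lesssim\int\Theta(g)\le\int g^t$ for $t\in[1,2p]$. Now apply (5.2) with $|P|\lesssim\sigma=\lambda/(nA)$. ∎

### 5.3. Proof of (b) and (c)

In case (b) set $\xi=1$.

**$1^0$. Construction.** Let $S_0$ be the identity. For $1\le i\le I$, let $S_i$ smooth each variable $x_j$ having $r_j=\infty$, with kernel $K_j$ and bandwidth $4^{i/\beta_j}h_j$. Put $\sigma_i=4^{bi}\sigma$. By (3.1),
$$\|S_ig-g\|_\infty\lesssim4^i\gamma\le4^i/R^2.$$

The kernels $S_iK_h^\pm$ are bounded by $C/\sigma_i$. For $i\le I$ they are all supported in one box $P$ with $|P|\lesssim\sigma_I$. Put $U=\sigma_I^{-1}\mathbf 1_P*g$. Then $|S_iy^\pm|\le C_1U\sigma_I/\sigma_i$ for some constant $C_1$. Define
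$$Y_i:=\big(S_iy^++(C_1+1)U,\ \ S_iy^-+(C_1+1)U\big),\qquad0\le i\le I.$$
The pair $Y_0$ satisfies the conditions of (5.1), and both coordinates of $Y_I$ lie between $U$ and $CU$.

Put $Y_{I+1}=Y_I$ in case (b) and $Y_{I+1}=0$ in case (c). Let $z_i=Y_{i-1}-Y_i$ for $1\le i\le I+1$. Then
$$|z_i|\le C_24^i/R^2,\qquad|z_i|\lesssim U\sigma_I/\sigma_{i-1},\qquad\int|z_i|^p\lesssim W.\tag{5.4}$$
For $i=I+1$ in case (c), the first bound follows from $U\lesssim Q/A\lesssim4^I/R^2$.

Let $D=\lceil D_0+2\log_2(1/\gamma)\rceil$ with a large constant $D_0\ge p$, and put $d_i=D2^i$. Expand in auxiliary variables $t=(t_1,\dots,t_{I+1})$ and truncate:
$$F\Big(Y_{I+1}+\sum_it_iz_i\Big)=\sum_{\mathbf k}c_{\mathbf k}t^{\mathbf k},\qquad\Psi:=\sum_{\mathbf k:\ \mathbf k_i\le d_i\ \forall i}c_{\mathbf k}.$$
This $\Psi$ is an entire function of exponential type of $(Y_0,\dots,Y_I)$, and it vanishes at the origin. Each $Y_i(x)$ is linear in $f$, so Lemma 1 defines $\widehat\Psi(x)$ and hence $T_A$.

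**$2^0$. Bias.** The sum of all the $c_{\mathbf k}$ equals $F(Y_0)$. Group the omitted terms by the smallest $i$ with $\mathbf k_i>d_i$. Within the $i$th group, summing over $\mathbf k_{i+1},\dots,\mathbf k_{I+1}$ amounts to setting $t_{i+1}=\dots=t_{I+1}=1$. We are left with Taylor coefficients of
$$(t_1,\dots,t_i)\mapsto F\Big(Y_0+\sum_{l\le i}(t_l-1)z_l\Big).$$

The group vanishes if $z_i=0$. Otherwise consider the polydisc with radii $2$ for $l<i$ and radius $\varrho=2C_24^i/(R^2|z_i|)\ge2$ for $l=i$. On it the argument of $F$ is within $C4^i/R^2$ of $Y_0\in[0,\infty)^2$. By (5.3) and (3.3), $|F|\le e^{C2^i}$ there. Cauchy's estimates bound the group by
$$e^{C2^i}2^i\varrho^{-d_i}\lesssim e^{C'2^i}2^{-D2^i}\big(R^2|z_i|\big)^p.$$
Integrate, use (5.4), and sum over $i$. For $D_0$ large enough,
$$\int|\Psi-F(Y_0)|\lesssim2^{-D}R^{2p}W\le\gamma W.$$
Together with (5.1), this proves the bias bound.

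**$3^0$. Variance.** Fix $x$. Let $Z_i$, $0\le i\le I$, be the Gaussian perturbation of $Y_i$ in Lemma 1. Put $Z_{I+1}=Z_I$ in case (b) and $Z_{I+1}=0$ in case (c). The bounds on the kernels give
$$\mathbb E|Z_i|^2\lesssim(\sigma_I/\sigma_i)^2\,U/\lambda_I,\qquad 0\le i\le I.\tag{5.5}$$

We bound $\Psi(Y+Z)$ by Cauchy's estimates on the polydisc with radii
$$\varrho_i:=\xi\,2^{i-I-2}\sigma_{i-1}/\sigma_I\le1/2,\qquad1\le i\le I+1.$$
They give
$$|\Psi(Y+Z)|\le\sup|F|\cdot\prod_i2\varrho_i^{-d_i}\le\sup|F|\cdot\exp\big\{CD2^I(1+\ln(1/\xi))\big\},\tag{5.6}$$
because $\sum_{i\le I+1}2^i(I+2-i)\lesssim2^I$. The supremum is over the arguments $Y_{I+1}+E_1+E_2$, where
$$E_1=\sum_it_iz_i,\qquad E_2=Z_{I+1}+\sum_it_i(Z_{i-1}-Z_i),\qquad|t_i|\le\varrho_i.$$
By (5.4) and (5.5),
$$|E_1|\lesssim U\wedge(4^I/R^2),\qquad|E_2|\lesssim\sqrt U\,\zeta,\qquad\zeta:=\xi\,\Xi/\sqrt{\lambda_I}.$$
Here $\Xi$ is a convex combination of moduli of standard complex Gaussian variables. They need not be independent: Jensen's inequality gives $\mathbb Ee^{a\Xi}\le Ce^{Ca^2}$ for $a\ge0$.

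We claim that
$$\big|\operatorname{Im}\sqrt{Y_{I+1}+E_1+E_2}\big|\lesssim2^I/R+\zeta.$$
In case (b) this follows from (5.3), since both coordinates of $Y_{I+1}$ are at least $U$. In case (c) it follows from $Y_{I+1}=0$ and $U\lesssim4^I/R^2$.

In both cases the argument has modulus at most $C(U+\sqrt U\zeta)$. Hence (3.3) gives
$$\sup|F|^2\lesssim(1\wedge U)^m(1+\zeta)^{2m}e^{C2^I+CR\zeta}\lesssim U^pe^{C2^I+C'R\zeta}.$$
By Lemma 1, (5.6) and $D\lesssim l_\gamma$,
$$\operatorname{Var}\widehat\Psi(x)\lesssim U(x)^p\exp\big\{C\big[\xi^2R^2/\lambda_I+2^Il_\gamma(1+\ln(1/\xi))\big]\big\}.$$
Finally, $\int U^p\lesssim W$ and $|P|\lesssim4^{bI}\lambda/(nA)$. Apply (5.2) and absorb $4^{bI}$ into the exponential. ∎

## 6. Appendix

### 6.1. Proof of Lemma 1

For $\Psi_t(z)=e^{\langle t,z\rangle}$, $t\in\mathbb C^J$, with the bilinear pairing, we have $\widehat\Psi_t=\prod_i(1+\langle t,\mathbf K(X_i)\rangle/n)$. The Poisson formula $\mathbb E\prod_i(1+u(X_i))=\exp(n\int uf)$ gives $\mathbb E\widehat\Psi_t=\Psi_t(y)$ and
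$$\mathbb E\,\widehat\Psi_t\overline{\widehat\Psi_{t'}}=\exp\Big\{\langle t+\bar t',y\rangle+\frac1n\int\langle t,\mathbf K\rangle\langle\bar t',\mathbf K\rangle f\Big\}=\mathbb E\,\Psi_t(y+Z)\overline{\Psi_{t'}(y+Z)}.$$

A general $\Psi$ of exponential type can be written as $\sum_{\mathbf k}a_{\mathbf k}z^{\mathbf k}/\mathbf k!$ with $|a_{\mathbf k}|\le C^{1+|\mathbf k|}$. It is therefore the integral of $\Psi_t$ against the bounded density $\sum_{\mathbf k}a_{\mathbf k}t^{-\mathbf k}$ on the torus $\{|t_l|=2C\}$ with its normalized measure. Fubini's theorem yields $\mathbb E\widehat\Psi=\Psi(y)$ and $\mathbb E\widehat\Psi^2=\mathbb E|\Psi(y+Z)|^2$. Circular symmetry gives $\mathbb E\Psi(y+Z)=\Psi(y)$, and the variance formula follows. ∎

### 6.2. Proof of Lemma 2

On $\mathbb R^2$ let $H_0(z)=|z|^{-2m}\chi(z_1^2-z_2^2)$. This function vanishes for $|z|^2<1/2$, and its derivatives of order $j$ are $O((1+|z|)^{j-2m})$.

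Let $\vartheta$ be a real radial function whose Fourier transform is smooth, supported in the unit ball, and equal to one near the origin. Then $\int\vartheta=1$ and all other moments of $\vartheta$ vanish. By the Paley–Wiener theorem, $\vartheta$ is entire and $|\vartheta(z)|\le C_M(1+|z|)^{-M}e^{|\operatorname{Im}z|}$ for every $M$. Put
$$H:=H_0*\big[R^2\vartheta(R\,\cdot)\big],\qquad G(z):=(z_1^2+z_2^2)^mH(z).$$
Both functions are entire and even in each variable.

The representation $H(z)=\int H_0(\operatorname{Re}z-u/R)\,\vartheta(u+iR\operatorname{Im}z)\,du$, and the analogous one for $\nabla H$, give for $j=0,1$
$$|\nabla^jH(z)|\lesssim(1+|\operatorname{Re}z|)^{j-2m}e^{R|\operatorname{Im}z|}\lesssim(1+|z|)^{j-2m}e^{2R|\operatorname{Im}z|}.$$
This implies (3.3).

The derivatives of $H_0$ of order $2m$ are bounded, so Taylor's formula gives $|H-H_0|\lesssim R^{-2m}$ on $\mathbb R^2$. Since $G$ and $\chi$ are bounded there, the left side of (3.2) is at most $C[1\wedge(|z|/R)^{2m}]\le C(|z|/R)^{2p}$. ∎

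### 6.3. Proof of Lemma 3

Fix a non-zero smooth function $\varsigma\ge0$ supported in $(1,2)$. On $[-\pi,\pi]$ put
$$w(t):=\sum_{j\ge1}\varsigma(j/k)\cos jt,\qquad x(t):=k^2\sin^2(t/2).$$
Poisson summation gives $|w(t)|\le C_Mk(1+k|t|)^{-M}$ for every $M$. Since $x(t)\le(kt)^2$, it follows that $\int x(t)^z|w(t)|\,dt\le C_z$ for all $z\ge0$.

For $j=0,\dots,k$, the function $x(t)^j$ is a trigonometric polynomial of degree at most $k$, so it is orthogonal to $w$. In particular, the positive and negative parts $w^\pm$ have the same integral, which is at most $C_0$.

Let $\mu_0$ and $\mu_1$ be the images under $x(\cdot)$ of $C_0^{-1}w^+(t)\,dt$ and $C_0^{-1}w^-(t)\,dt$, each completed to a probability measure by an atom at zero. The first two claims follow.

For $j>p$, the classical beta integral and the reflection formula give
$$\int_{-\pi}^\pi|2\sin(t/2)|^{2p}\cos jt\,dt=\frac{2\pi(-1)^j\Gamma(2p+1)}{\Gamma(p+j+1)\Gamma(p-j+1)}=-2\sin(\pi p)\,\Gamma(2p+1)\frac{\Gamma(j-p)}{\Gamma(j+p+1)}.$$
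As $p$ is not an integer, these numbers have one sign and are of exact order $j^{-2p-1}$. Hence $|\int x(t)^pw(t)\,dt|\asymp k^{2p}\cdot k\cdot k^{-2p-1}=1$. ∎

### 6.4. Proof of Lemma 4

Suppose $\tau(q)\le0$. Take $s=q$ if $q<\infty$ and $s=p+2$ if $q=\infty$. Then $(s-p)(1-\alpha)$ equals $q$ or $2$ respectively, so it exceeds one, and $p+\alpha(s-p)$ equals $0$ or $p$. The moment bound is interpolation between $\mathbb L_p$ and $\mathbb L_q$.

Suppose $\tau(q)>0$. Then $1-\alpha=1/(\beta p\tau(p))$. At $s_0=p(1+\beta\tau(p))$ we have $(s_0-p)(1-\alpha)=1$ and $\tau(s_0)=\tau(p)(1-1/s_0)>0$. Take a finite $s>s_0$ with $\tau(s)>0$, and put $\bar s=s\vee q$.

For $V>0$, let $K_{(V)}$ denote $K_h$ with $h_j=V^{\beta\tau(r_j)/\beta_j}$. Then $\prod_jh_j=V$, and $h\to0$ as $V\to0$ because $\tau(r_j)\ge\tau(q)>0$. Write
$$K_{(V)}*f-K_{(V/2)}*f=K_{(V)}*(f-K_{(V/2)}*f)-K_{(V/2)}*(f-K_{(V)}*f).$$
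By (3.1) and Young's inequality, its $\mathbb L_{\bar s}$-norm is at most $C\sum_jV^{1/\bar s-1/r_j+\beta\tau(r_j)}\lesssim V^{\beta\tau(\bar s)}$. Telescoping over $V,V/2,V/4,\dots$ gives
$$\|f\|_{\bar s}\lesssim V^{\beta\tau(\bar s)}+V^{1/\bar s-1/p}\|f\|_p.$$
The choice $V^{\beta\tau(p)}=\|f\|_p$ yields $\|f\|_{\bar s}\lesssim\|f\|_p^{\tau(\bar s)/\tau(p)}$, an inequality also proved in Goldenshluger and Lepski (2022b).

Since $\tau(t)$ is affine in $1/t$, interpolation gives $\|f\|_t\lesssim\|f\|_p^{\tau(t)/\tau(p)}$ for $t\in[p,s]$. It remains to observe that $t\tau(t)/\tau(p)=p+\alpha(t-p)$, and that this quantity is positive at $t=s$. ∎
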